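\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\toop}{\stackrel{\PP}{\longrightarrow}}
\newcommand{\schw}{\stackrel{d}{\longrightarrow}}

\title{On U-statistics and the Markov property of\\ discontinuous It\^o semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study U-statistics that compare high frequency increments of an It\^o semimartingale which start from almost the same level at distant times. They make it possible to test the Markov property from a single path on a fixed time interval. For Markov processes with non-degenerate volatility we prove a central limit theorem with a standard normal limit. The coefficients only need to be bounded and measurable, and every jump activity index below $2$ is allowed. The resulting test keeps its asymptotic level uniformly over this class and is consistent whenever the volatility is not a function of the state. It detects perturbations of the volatility down to the optimal order $n^{-1/2}$, although the integrated volatility itself cannot be estimated at this rate. If the Brownian part is absent, no test has power above its level against a natural class of time-changed L\'evy processes.
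\end{abstract}

\section{Introduction}\label{intro}
Since Hoeffding \cite{Hoe}, U-statistics have been the standard device for comparing the members of a sample with one another. Their use with high frequency data is much more recent. The usual statistics of that field, such as power and multipower variations, only combine increments that are neighbours in time; see Jacod and Protter \cite{JP}. Podolskij, Schmidt and Ziegel \cite{PSZ} proved limit theorems for U-statistics of continuous It\^o semimartingales, and Podolskij, Schmidt and Vetter \cite{PSV} treated processes with jumps. One aim of these works is to read structural properties of a process off a single path, for instance a constant volatility or a lattice structure of the jump sizes.

We work in the same setting. A one-dimensional It\^o semimartingale
\[
X_t=X_0+\int_0^t b_s\,ds+\int_0^t\sigma_s\,dW_s+\text{jumps}
\]
is observed at the times $0,1/n,\dots,1$, and $n$ tends to infinity. The central limit theorem of \cite{PSV} for statistics of the rescaled increments requires $\sigma$ to be a continuous It\^o semimartingale and the jumps to be summable. The second condition reflects a real obstacle. If the jumps have activity index $r\in(1,2)$, the minimax error for estimating $\int_0^1\sigma_s^2ds$ is at least of order $(n\log n)^{r/2-1}$, even among L\'evy processes (Jacod and Rei\ss{} \cite{JR}). Liu \cite{Liu} has raised this bound to $n^{r/2-1}$ for general It\^o semimartingales.

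The structural property that we are concerned with is the time-homogeneous Markov property. It forces the volatility to be a function of the state, $\sigma_t^2=f(X_t)$, and so separates local from stochastic volatility models. Parametric specifications of $f$ are tested by Dette, Podolskij and Vetter \cite{DPV} and by Bull \cite{Bull}. For an unknown smooth $f$, tests against stochastic volatility were given by Corradi and Distaso \cite{CD} and by Podolskij and Rosenbaum \cite{PR}. A\"it-Sahalia, Fan and Jiang \cite{AFJ} test the Markov property over a long time span, under stationarity and smoothness assumptions. There is good reason to expect that smoothness is needed. The Markov property is a statement of conditional independence, and Shah and Peters \cite{SP} showed that, without further assumptions, no test of conditional independence given a continuous variable has power above its level.

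We show that a non-degenerate Brownian part makes smoothness unnecessary, and that jumps of infinite variation cost nothing in the rate. Our main result, Theorem \ref{main}, provides one test with three properties.
\begin{itemize}
\item Its asymptotic level holds uniformly over all Markov It\^o semimartingales with bounded Borel coefficients, volatility bounded away from $0$, and jumps of any given index $r<2$. The test uses neither $r$ nor the bounds.
\item For every It\^o semimartingale with such bounds, it is consistent on the whole event that the volatility is not a function of the state.
\item It detects alternatives $\sigma_t^2=(1+\rho_nV_t)f(X_t)$ with adapted $V$ as soon as $\rho_n\sqrt n\to\infty$. This rate cannot be improved, even at Brownian motion.
\end{itemize}
To our knowledge no earlier test of this hypothesis covers merely measurable coefficients or jumps of infinite variation. Theorem \ref{imposs} shows that without the Brownian part the impossibility of \cite{SP} returns in full.

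The test rests on incomplete U-statistics
\[
\sum_{(i,j)}H(\sqrt n\Delta_i^nX,\sqrt n\Delta_j^nX),\qquad \Delta_i^nX=X_{i/n}-X_{(i-1)/n},
\]
with an antisymmetric kernel $H$. The two increments of a pair start in the same cell of width $(\log n)^2/n$, which is far smaller than a typical increment. Under the Markov hypothesis they have almost the same law. The biases caused by rough coefficients and by jumps therefore cancel, and they never have to be estimated. Comparing transitions out of a common state is classical for finite chains \cite{AG}, and comparisons within small bins are used in local permutation tests \cite{KNBW}. The regularity that such a comparison needs is assumed in \cite{KNBW}. Here it has to be derived from the dynamics, and the pairs are selected by the path itself.

The results have limits. They concern dimension one and observations without noise, and they give the optimal rate but not the optimal constant. Consistency is proved for violations of the Markov property that are visible in the volatility.

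Section \ref{prel} fixes the classes of processes and the notation. In section \ref{gen} we prove a law of large numbers for a V-statistic of a general It\^o semimartingale, which takes care of fixed alternatives. Section \ref{mark} contains the central limit theorem, the behaviour under local alternatives and the test. Section \ref{pure} treats pure jump processes. Estimates for local times and transition laws are proved in the appendix.

\section{Preliminaries}\label{prel}
All processes live on filtered probability spaces satisfying the usual conditions. We consider
\[
X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s+(z\one_{\{|z|\le1\}})*(\mu-\nu)_t+(z\one_{\{|z|>1\}})*\mu_t,\qquad t\ge0,
\]
where $\mu$ is the jump measure of $X$ and $\nu(dt,dz)=dt\,F_t(dz)$ is its compensator. Put $c_t=\sigma_t^2$. For $A\ge2$ and $1<r<2$, the class $\mathcal S=\mathcal S(A,r)$ consists of all such processes with
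\begin{equation}\label{bounds}
|X_0|\le A,\qquad |b_t|\le A,\qquad A^{-1}\le c_t\le A,\qquad \int(|z|^r\wedge1)F_t(dz)\le A .
\end{equation}

Let $b(x)$ and $f(x)$ be Borel functions and $F(x,dz)$ a kernel, which obey the bounds on $b_t,c_t,F_t$ for every $x$. Let $F_t'$ be a progressively measurable family of measures with $\int(|z|^{r-1}\wedge1)F'_t(dz)\le A$. The null class $\mathcal M=\mathcal M(A,r)$ consists of the $X\in\mathcal S$ such that, for some choice of these objects and almost all $(\omega,t)$,
\[
c_t=f(X_t),\qquad F_t=F(X_t,\cdot)+F'_t,\qquad b_t=b(X_t)+\int_{|z|\le1}z\,F_t'(dz).
\]
The choice $F'=0$ gives the Markov processes, and $F'$ adds arbitrary jumps of index below $1$ as a nuisance. For $0\le\rho\le1$, the class $\mathcal A_\rho=\mathcal A_\rho(A,r)$ consists of the $X\in\mathcal S$ with
\[
c_t=(1+\rho V_t)f(X_t),\qquad F_t=(1+\rho V'_t)F(X_t,\cdot)+F'_t
\]
and an arbitrary drift, where $V$ and $V'$ are progressively measurable and bounded by $1$. This covers a perturbation of the volatility alone ($V'=0$) as well as a time change ($V'=V$), with any form of leverage. Clearly $\mathcal M\subset\mathcal A_0$, and all classes grow with $A$ and $r$.

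We write
\[
\xi_i=\sqrt n\,\Delta_i^nX,\qquad \ell=\log n,\qquad \varepsilon=n^{r/2-1},\qquad \E_i=\E[\,\cdot\,|\F_{i/n}].
\]
The letter $K$ denotes a constant whose value may vary. It depends only on $A$, $r$ and objects that are held fixed, such as a kernel. Estimates are meant for large $n$. A process $Y$ is called \emph{a function of $X$} at $\omega$ if $Y_t(\omega)=\psi(X_t(\omega))$ for almost all $t\in[0,1]$, with a Borel function $\psi$ that may depend on $\omega$.

By It\^o's formula, $\psi(X_t)$ has drift $(\frac12c_t\psi''+\mathcal B_t\psi)(X_t)$ for $\psi\in C_b^2$, where
\[
\mathcal B_t\psi(x)=b_t\psi'(x)+\int\big(\psi(x+z)-\psi(x)-z\psi'(x)\one_{\{|z|\le1\}}\big)F_t(dz).
\]
Taylor's formula and \eqref{bounds} give
\begin{equation}\label{Bsmall}
\big|\mathcal B_t[\psi(\sqrt n(\cdot-x))]\big|\le Kn\varepsilon\|\psi\|_{C^2}.
\end{equation}
Let $S\le S'\le S+2/n$ be bounded stopping times and $X'=X-\int\sigma\,dW$. Taking $\psi(x)=x^2/(1+x^2)$ we obtain the first of the following estimates. The second follows from it and the exponential inequality for continuous martingales:
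\begin{equation}\label{tail}
\begin{gathered}
\E\big[1\wedge n|X'_{S'}-X'_S|^2\,\big|\F_S\big]\le K\varepsilon,\\
\PP\big(\sqrt n|X_{S'}-X_S|>y\,\big|\F_S\big)\le2e^{-y^2/K}+K\varepsilon\qquad(y\ge1).
\end{gathered}
\end{equation}

Let $L_t^x$ be the semimartingale local time of $X$, and let $L_I^x$ be its increment over a time interval $I$. The occupation formula \cite[section IV.7]{Pro} reads
\begin{equation}\label{occ}
\int_0^1\phi(s,X_s)c_s\,ds=\int_\R\int_0^1\phi(s,x)\,dL_s^x\,dx\qquad(\phi\ge0\text{ Borel}).
\end{equation}
The next lemma is proved in the appendix.

\begin{lemma}\label{loc}
Let $\beta=\min(2-r,1/2)$. For $X\in\mathcal S$, $p\ge2$ and $|x-y|\le1$,
\[
\|L_1^x\|_p\le K_p,\qquad \Big\|\sup_{t\le1}|L_t^x-L_t^y|\Big\|_p\le K_p|x-y|^\beta .
\]
In particular $L$ has a jointly continuous version, which we always use.
\end{lemma}

Finally, fix an even $g\in C^2(\R)$ with compact support and $g(x)=x^2$ for $|x|\le1$. For $y\ge1$ put
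\[
g_y(x)=y^2g(x/y),\qquad H_y(x,x')=g_y(x)-g_y(x').
\]
Note that $g_y''$ is bounded uniformly in $y$ and equals $2$ on $[-y,y]$.

\section{The general case}\label{gen}
In this section $X$ is an arbitrary element of $\mathcal S$. We compare increments that start in a common interval $B=[k/\ell,(k+1)/\ell)$, $|k|\le\ell^2$, by means of
\[
D_n(t)=\frac{\ell}{n^2}\sum_B\bigg|\sum_{i\le nt}\sum_{j\le n}\one_B(X_{(i-1)/n})\one_B(X_{(j-1)/n})H_\ell(\xi_i,\xi_j)\bigg|,\qquad t\in[0,1].
\]
Let $\lambda_t^x=\int_0^tc_s^{-1}dL_s^x$, which by \eqref{occ} is a density of the occupation measure of $X$. Let $\Omega_0$ be the event that $c$ is a function of $X$. The law of large numbers is as follows.

\begin{theorem}\label{lln}
For $X\in\mathcal S$ and $t\in[0,1]$,
\[
D_n(t)\toop D(t)=\int_\R|L_t^x\lambda_1^x-\lambda_t^xL_1^x|\,dx ,
\]
and $\Omega_0=\{D\equiv0\}$ almost surely. Moreover, $\one_{\Omega_0}\sup_tD_n(t)=O_\PP(\ell^{-\beta/2})$ uniformly over $\mathcal S$.
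\end{theorem}

\begin{remark}
The indicator of $\{\sup_tD_n(t)\le1/\log\ell\}$ thus converges in probability to $\one_{\Omega_0}$ for every $X\in\mathcal S$. No regularity of $c$ is needed on either side of the decision.
\end{remark}

\begin{proof}
Put
\[
\hat T_t(B)=\frac1n\sum_{i\le nt}\one_B(X_{(i-1)/n}),\qquad \hat C_t(B)=\frac1n\sum_{i\le nt}\one_B(X_{(i-1)/n})g_\ell(\xi_i),
\]
so that $D_n(t)=\ell\sum_B|\hat C_t(B)\hat T_1(B)-\hat T_t(B)\hat C_1(B)|$. By It\^o's formula, \eqref{Bsmall} and \eqref{tail}, the variable $n^{-1}g_\ell(\xi_i)-\int_{(i-1)/n}^{i/n}c_s\,ds$ is the sum of a martingale difference bounded by $K\ell^2/n$ and a term whose $L^1$-norm is at most $K\ell^2\varepsilon/n$.

Let $s\in[(i-1)/n,i/n]$. If $\one_B(X_s)\ne\one_B(X_{(i-1)/n})$, then either $X$ has moved by more than $\ell/\sqrt n$, or $X_s$ lies within $\ell/\sqrt n$ of an endpoint of $B$. By \eqref{tail}, \eqref{occ} and Lemma \ref{loc}, the expected Lebesgue measure of all such $s\le1$ is at most $K\varepsilon$. With Doob's inequality it follows that
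\[
\E\sup_t\Big|\hat T_t(B)-\int_B\lambda_t^x\,dx\Big|+\E\sup_t\Big|\hat C_t(B)-\int_BL_t^x\,dx\Big|\le K\ell^2\varepsilon .
\]
Let a bar denote the average over the interval $B$ that contains $x$. Then
\[
\E\sup_t|D_n(t)-\tilde D_n(t)|\le K\ell^7\varepsilon,\qquad\tilde D_n(t)=\int_{\bigcup B}|\bar L_t\bar\lambda_1-\bar\lambda_t\bar L_1|\,dx .
\]
Almost surely $L_t$ and $\lambda_t$ are bounded functions of $x$ with compact support. Hence $\tilde D_n(t)\to D(t)$ by Lebesgue's differentiation theorem.

On $\Omega_0$ we have, for almost all $x$ and all $t$, $\lambda_t^x=m(x)L_t^x$ with some $0\le m\le A$, and so $D\equiv0$. Conversely, if $D(t)=0$ for all rational $t$, then $c_s^{-1}dL_s^x=(\lambda_1^x/L_1^x)\,dL_s^x$ for almost all $x$ with $L_1^x>0$. By \eqref{occ}, $c$ is then a function of $X$.

Let $o_n$ be the largest oscillation of $x\mapsto L_t^x$ over one of the intervals $B$, the maximum being taken also over $t\le1$. By Lemma \ref{loc} and Kolmogorov's criterion, the H\"older constant of order $3\beta/4$ on each unit interval has uniformly bounded moments of all orders. There are $O(\ell)$ such intervals, so $o_n=O_\PP(\ell^{-\beta/2})$ uniformly over $\mathcal S$. On $\Omega_0$ we have $|\bar\lambda_t-\bar m\bar L_t|\le Ao_n$. Therefore $\tilde D_n(t)\le2Ao_n\int L_1^x\,dx\le2A^2o_n$.
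\end{proof}

\section{The Markov case}\label{mark}
The intervals of section \ref{gen} are much too wide to see effects of order $n^{-1/2}$. From now on we use \emph{cells} $B=[kh,(k+1)h)$, $k\in\mathbb Z$, of width
\[
h=\ell^2/n,
\]
and $B_i$ denotes the cell that contains $X_{(i-1)/n}$. A \emph{window} $w=(I,I',J,u)$ consists of compact intervals $I,I'\subset(0,1]$ with $\max I<\min I'$, a compact interval $J\subset\R$ and a number $u>0$. The intervals have positive length, and all endpoints and $u$ are rational.

Call $i$ a \emph{visit to $B$ during $I$} if $B_i=B$ and $[(i-1)/n,i/n]\subset I$. Put $\kappa=\lceil u\ell^2\rceil$. Let $\Omega_n(w)$ be the event that each cell $B\subset J$ has at least $\kappa$ visits during $I$ and at least $\kappa$ visits during $I'$. On this event we pair the $k$-th visit $i$ to $B$ during $I$ with the $k$-th visit $j$ to $B$ during $I'$, for all $k\le\kappa$ and $B\subset J$. The set $\mathcal P_n$ of these pairs has the deterministic size $p_n\sim u|J|n$. For a kernel $H$ define
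\[
T_n(w,H)=\frac{\sum_{(i,j)\in\mathcal P_n}H(\xi_i,\xi_j)}{\big(\sum_{(i,j)\in\mathcal P_n}H(\xi_i,\xi_j)^2\big)^{1/2}}\quad\text{on }\Omega_n(w).
\]
We set $T_n(w,H)=0$ off $\Omega_n(w)$, and also when the denominator vanishes.

\subsection{Central limit theorem}
We begin with three lemmas, whose proofs are given in the appendix. The first one says that the transition law depends on the starting point in a Lipschitz way on the scale $\sqrt t$, however irregular the coefficients are. We write $\|\cdot\|_{TV}$ for the total variation norm.

\begin{lemma}\label{trans}
Let $X\in\mathcal A_\rho$ with $V\equiv0$. There are $t_0=t_0(A,r)>0$ and deterministic signed kernels $P_t(x,dy)$ of total mass $1$ with the following properties for $0<t\le t_0$.
\begin{itemize}
\item[(a)] For every bounded stopping time $S$,
\[
\|\PP(X_{S+t}\in\cdot\,|\F_S)-P_t(X_S,\cdot)\|_{TV}\le K(t^{1/2}+\rho t^{1-r/2}).
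\]
If $X\in\mathcal M$, the right-hand side can be replaced by $Kt^{(3-r)/2}$.
\item[(b)] $\|P_t(x,\cdot)-P_t(x',\cdot)\|_{TV}\le K|x-x'|/\sqrt t$.
\item[(c)] $P_t(x,\cdot)$ is within total variation distance $Kt^{1-r/2}$ of a probability measure whose density is at least $K^{-1}t^{-1/2}e^{-K(y-x)^2/t}$.
\end{itemize}
\end{lemma}

Since $f$ is only measurable, the position of an observation within its cell is in general not uniformly distributed. The second lemma shows that it follows the density proportional to $1/f$, almost regardless of the past.

\begin{lemma}\label{cell}
Let $X\in\mathcal A_\rho$ with $\rho\le\ell^{-2}$. For $2\le i\le n$ let $\chi_i$ be an $\F_{(i-2)/n}$-measurable random function. Assume that on every cell $B$ it is Lipschitz with constant $\sqrt n$ and satisfies $\int_B\chi_i(x)f(x)^{-1}dx=0$. Then $|\chi_i|\le\ell^2/\sqrt n$ and
\[
\E\Big|\sum_{i=2}^n\chi_i(X_{(i-1)/n})\Big|\le K\ell^2(\varepsilon+\rho\ell)\sqrt n .
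\]
\end{lemma}

The third lemma guarantees that the pairs exist wherever the path has enough local time.

\begin{lemma}\label{fill}
There is a constant $K_0=K_0(A,r)$ such that, for every window $w$, the event
\[
\Lambda(w)=\{L_I^x\wedge L_{I'}^x\ge K_0u\text{ for all }x\in J\}
\]
satisfies $\PP(\Lambda(w)\setminus\Omega_n(w))\to0$, uniformly over $X\in\mathcal A_\rho$ and $\rho\le\ell^{-2}$.
\end{lemma}

Let $\pi_x$ be the image of $P_{1/n}(x,\cdot)$ under $y\mapsto\sqrt n(y-x)$. Let $\pi_B$ be the average of $\pi_x$ over $x\in B$ with weights proportional to $1/f(x)$. For a bounded Lipschitz function $\phi$, Lemma \ref{trans} gives
\begin{equation}\label{lip}
|\pi_x\phi-\pi_{x'}\phi|\le K(\|\phi\|_\infty+\operatorname{Lip}\phi)\sqrt n\,|x-x'|.
\end{equation}
The following decomposition takes the place of Hoeffding's.

\begin{proposition}\label{dec}
Let $X\in\mathcal M$. For each cell $B$ let $G_B:\R^2\to\R$ be a deterministic function whose supremum norm and Lipschitz constant are at most $K$. Then, on $\Omega_n(w)$,
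\begin{equation}\label{decomp}
\sum_{(i,j)\in\mathcal P_n}G_{B_i}(\xi_i,\xi_j)=\kappa\sum_{B\subset J}\pi_B^{\otimes2}(G_B)+\sum_{i=2}^n\phi_i(B_i,\xi_i).
\end{equation}
Here the $\phi_i(B,\cdot)$ are $\F_{(i-2)/n}$-measurable functions, uniformly bounded and uniformly Lipschitz, and $m_i=\E_{i-1}\phi_i(B_i,\xi_i)$ satisfies
\[
|m_i|\le K\ell^2/\sqrt n,\qquad \E\Big|\sum_{i=2}^nm_i\Big|\le K\ell^2\varepsilon\sqrt n .
\]
In particular, the last sum in \eqref{decomp} is $O_\PP(\sqrt n)$ uniformly over $\mathcal M$.
\end{proposition}

\begin{proof}
Put $\psi_B(x)=\int G_B(x,y)\pi_B(dy)$. Fix $i$ and a cell $B\subset J$, and suppose that $B_i=B$. Whether $i$ is then the $k$-th visit to $B$ during $I$, or during $I'$, is determined by $\F_{(i-2)/n}$. If it is the $k$-th visit during $I$ with $k\le\kappa$, set
\[
\phi_i(B,y)=\psi_B(y)-\pi_B^{\otimes2}(G_B).
\]
If it is the $k$-th visit during $I'$ with $k\le\kappa$, and a $k$-th visit $i'$ during $I$ exists, then $i'\le i-2$ and we set
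\[
\phi_i(B,y)=G_B(\xi_{i'},y)-\psi_B(\xi_{i'}).
\]
In all other cases $\phi_i(B,\cdot)=0$. This gives \eqref{decomp}, and $\pi_B\phi_i(B,\cdot)=0$ in every case.

Define $\chi_i(x)=\pi_x\phi_i(B,\cdot)$ for $x\in B$. By Lemma \ref{trans}(a),
\[
|m_i-\chi_i(X_{(i-1)/n})|\le K\varepsilon/\sqrt n .
\]
By \eqref{lip} and the definition of $\pi_B$, the functions $\chi_i/K$ satisfy the assumptions of Lemma \ref{cell}. This proves the bounds on $m_i$. Finally, the variables $\phi_i(B_i,\xi_i)-m_i$ are bounded martingale differences.
\end{proof}

We can now state the central limit theorem. In it, $Z$ is a standard normal variable.

\begin{theorem}\label{clt}
Let $w$ be a window. Let $H\not\equiv0$ be bounded and Lipschitz with $H(x,y)=-H(y,x)$.
\begin{itemize}
\item[(i)] For every sequence $X^n\in\mathcal M$ there are variables $Z_n\schw Z$, on extensions of the probability spaces, such that
\begin{equation}\label{rep}
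T_n(w,H)=Z_n\one_{\Omega_n(w)}+o_\PP(1).
\end{equation}
Consequently $\limsup_n\sup_{X\in\mathcal M}\PP(|T_n(w,H)|>z)\le\PP(|Z|>z)$ for all $z>0$.
\item[(ii)] Let $X\in\mathcal A_0$ be fixed, and let $H$ be even in each argument. Then \eqref{rep} holds with variables $Z_n$ that converge stably to a standard normal variable independent of $\F$. In particular, $T_n(w,H)$ converges stably to this variable in restriction to $\Lambda(w)$.
\end{itemize}
\end{theorem}

\begin{remark}
The statistic needs no bias correction, although the jumps may have any index below $2$. In the limit theory of \cite{PSV} for rescaled increments, a local volatility has to be smooth enough for $\sqrt{f(X)}$ to be an It\^o semimartingale. Here $f$ may be discontinuous everywhere.
\end{remark}

\begin{proof}
(i) Put $s_n^2=\kappa\sum_{B\subset J}\pi_B^{\otimes2}(H^2)$. By Lemma \ref{trans}(c) we have $n/K\le s_n^2\le Kn$. We apply Proposition \ref{dec} three times.

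First take $G_B=H$, and let $\phi_i$, $m_i$ and $\psi_B$ refer to this choice. By antisymmetry $\pi_B^{\otimes2}(H)=0$. Hence, on $\Omega_n(w)$,
\[
s_n^{-1}\sum_{\mathcal P_n}H(\xi_i,\xi_j)=\sum_{i=2}^n\zeta_i+o_\PP(1),\qquad\zeta_i=\frac{\phi_i(B_i,\xi_i)-m_i}{s_n}.
\]
The $\zeta_i$ are martingale differences bounded by $K/\sqrt n$. Next, $G_B=H^2$ shows that $s_n^{-2}\sum_{\mathcal P_n}H(\xi_i,\xi_j)^2=1+o_\PP(1)$ on $\Omega_n(w)$. Finally take
\[
G_B(x,y)=\psi_B(x)^2+(H(x,y)-\psi_B(x))^2 .
\]
Its sum over $\mathcal P_n$ equals $\sum_i\phi_i(B_i,\xi_i)^2$, and $\pi_B^{\otimes2}(G_B)=\pi_B^{\otimes2}(H^2)$. Since $\max|m_i|\to0$, we get $\sum\zeta_i^2=1+o_\PP(1)$ on $\Omega_n(w)$.

We now complete the martingale. Replace $\zeta_i$ by $0$ as soon as $\sum_{j<i}\zeta_j^2\ge1$. If the sum of squares is still below $1$ at the end, append independent steps $\pm n^{-1/2}$ with fair signs until it reaches $1$. Let $Z_n$ be the sum of the resulting differences $\tilde\zeta_i$. On $\Omega_n(w)$ the removed and the appended parts have quadratic variation $o_\PP(1)$, so \eqref{rep} follows from Lenglart's inequality. Moreover, $\sum\tilde\zeta_i^2\in[1,1+K/n]$. For $a\in\R$ the product $\mathcal E_n=\prod_i(1+\mathrm ia\tilde\zeta_i)$ is therefore bounded and has mean $1$, and
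\begin{equation}\label{mcl}
e^{\mathrm iaZ_n}=\mathcal E_n\,e^{-a^2/2+o(1)} .
\end{equation}
This is the argument of McLeish \cite{McL}, and it gives $Z_n\schw Z$.

(ii) By Girsanov's theorem there is an equivalent measure under which $X$ has the characteristics of an element of $\mathcal M$ on $[0,1]$. Stable convergence and convergence in probability are invariant under such a change, so we may assume $X\in\mathcal M$.

By \eqref{mcl} it suffices to prove $\E[\mathcal E_nN_1]\to\E N_0$ for square integrable martingales $N$. As $\mathcal E_n$ is bounded, we may assume that $N=\int\vartheta\,dW+N^\perp$. Here $N^\perp$ is orthogonal to $W$, and $\vartheta$ is a bounded step process with finitely many deterministic break points. Expanding the product gives
\[
|\E[\mathcal E_nN_1]-\E N_0|\le K\sum_{i=2}^n\E\big|\E_{i-1}[\zeta_i\Delta_i^nN]\big| .
\]
Let $\sigma_i^n$ be the mean of $\sigma$ over $[(i-2)/n,(i-1)/n]$, and put $\alpha_i=\sqrt n\,\sigma_i^n\Delta_i^nW$. By \eqref{tail} and the continuity of translations in $L^2$, we have $n^{-1}\sum_i\E[1\wedge|\xi_i-\alpha_i|^2]\to0$. By the Cauchy--Schwarz inequality we may thus replace $\zeta_i$ by the conditionally centered version of $\phi_i(B_i,\alpha_i)/s_n$.

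Given $\F_{(i-1)/n}$, this variable is an even function of $\Delta_i^nW$. It is therefore conditionally orthogonal to $\Delta_i^nW$ and, being a stochastic integral with respect to $W$, to $\Delta_i^nN^\perp$. Only the finitely many intervals containing a break point of $\vartheta$ remain, and their contribution tends to $0$. The last assertion follows from Lemma \ref{fill}.
\end{proof}

\subsection{Local alternatives}
Let $X\in\mathcal A_\rho$, so that $c_t=(1+\rho V_t)f(X_t)$. A perturbation $V$ that is a function of $X$ can be absorbed into $f$. The following events measure how far $V$ is from being one. For $m\in\mathbb N$, let $E_m$ be the event that there are intervals $I,I',J$ as in a window, with endpoints in $2^{-m}\mathbb Z\cap[-m,m]$, such that $L_I^x\wedge L_{I'}^x\ge1/m$ for all $x\in J$ and
\[
\inf_IV-\sup_{I'}V\ge1/m\qquad\text{or}\qquad\inf_{I'}V-\sup_IV\ge1/m .
\]

\begin{remark}\label{exhaust}
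If $V$ is c\`adl\`ag, the events $E_m$ increase to the event that $V$ is not a function of $X$. One inclusion is clear from \eqref{occ}. For the other, suppose that $V$ is $dL^x$-almost everywhere constant on $[0,1]$ for every $x$. Then $V$ is a function of $X$ by \eqref{occ}. Otherwise the support of some $dL^x$ contains two continuity points of $V$ in $(0,1)$ at which $V$ has different values, because $dL^x$ has no atoms. Take small dyadic intervals $I,I'$ around these points. By continuity, $L_I$ and $L_{I'}$ are bounded away from $0$ near $x$.
\end{remark}

\begin{theorem}\label{power}
Let $\rho=\rho_n$ satisfy $\rho\sqrt n\to\infty$ and $\rho\le\ell^{-2}$. For every $m$ there are $c>0$ and a finite set of pairs $(w,y)$, $y\in\mathbb N$, such that
\[
\sup_{X\in\mathcal A_\rho}\PP\Big(E_m\cap\Big\{\max_{(w,y)}|T_n(w,H_y)|\le c\rho\sqrt n\Big\}\Big)\to0 .
\]
\end{theorem}

\begin{proof}
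Put $\gamma=1/(3m)$. There are finitely many choices of $I,I',J$ and of a number $a\in\gamma\mathbb Z\cap[-1,1]$. By symmetry it suffices to fix them and to treat the event $E$ on which the local time condition holds, $V\ge a+\gamma$ on $I$ and $V\le a-\gamma$ on $I'$. Choose a rational $u\le1/(mK_0)$. Then $\PP(E\setminus\Omega_n(w))\to0$ uniformly by Lemma \ref{fill}. The integer $y$ is chosen below. In this proof $K$ does not depend on $y$, whereas $K_y$ may.

Let $\tau(t)=\int_0^t(1+\rho V_s)ds$ and $M_s=X_{\tau^{-1}(s)}$. In the time-changed filtration, $M$ belongs to $\mathcal A_{3\rho}(2A,r)$ and has volatility $f(M)$. The $\tau(t)$ are stopping times, with $\sigma$-fields $\F_t$. Apply Lemma \ref{trans} to $M$, and define $\pi_x$ and $\pi_B$ as before, but with $t^*=(1+\rho a)/n$ in place of $1/n$.

Fix $i$ and put $S=\tau((i-1)/n)$. Both $S+t^*$ and $\tau(i/n)$ lie within $\rho/n$ of $S+1/n$. By \eqref{Bsmall} and \eqref{tail}, the drift of $g_y(\sqrt n(M_s-M_S))$ at any time $s\le S+2/n$ equals $nf(M_s)$, up to an error with conditional $L^1$-norm at most $n(Ke^{-y^2/K}+K_y\varepsilon)$. We use Lemma \ref{trans}(a) up to time $S+t^*$, and It\^o's formula between $S+t^*$ and $\tau(i/n)$. This gives
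\begin{equation}\label{shift}
\big|\E_{i-1}[g_y(\xi_i)]-\pi_{X_{(i-1)/n}}g_y-\E_{i-1}[\Gamma_i]\big|\le K\rho e^{-y^2/K}+K_y(\rho\varepsilon+n^{-1/2}),
\end{equation}
where
\[
\Gamma_i=n\int_{S+t^*}^{\tau(i/n)}f(M_s)\,ds
\]
is a signed integral. Note that $|\Gamma_i|\le K\rho$, and that $\Gamma_i$ is $\F_{(i+1)/n}$-measurable.

Let $e_i=1$ if $i$ is one of the first $\kappa$ visits to a cell $B\subset J$ during $I$. Let $e_i=-1$ in the corresponding case for $I'$, and $e_i=0$ otherwise. On $\Omega_n(w)$ the $e_i$ sum to $0$ in each cell. Hence
\[
\sum_{\mathcal P_n}H_y(\xi_i,\xi_j)=\sum_ie_i\big(g_y(\xi_i)-\pi_{B_i}g_y\big).
\]
The following three sums are $o_\PP(n\rho)$, uniformly over $\mathcal A_\rho$.
\begin{itemize}
\item $\sum e_i(g_y(\xi_i)-\E_{i-1}g_y(\xi_i))$ is a martingale of order $\sqrt n$.
\item $\sum e_i(\Gamma_i-\E_{i-1}\Gamma_i)$ splits into two martingales of order $\rho\sqrt n$, over even and odd $i$.
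\item $\sum e_i(\pi_{X_{(i-1)/n}}g_y-\pi_{B_i}g_y)$ is of order $\ell^2(\varepsilon+\rho\ell)\sqrt n$. This follows from \eqref{lip} and Lemma \ref{cell}, since $e_i$ is determined by $B_i$ and $\F_{(i-2)/n}$.
\end{itemize}
On $E$ we have $e_i\Gamma_i\ge\rho\gamma/A$ whenever $e_i\ne0$. Together with \eqref{shift} we obtain, on $E\cap\Omega_n(w)$,
\[
\sum_{\mathcal P_n}H_y(\xi_i,\xi_j)\ge2p_n\rho\big(\gamma/A-Ke^{-y^2/K}\big)-o_\PP(n\rho).
\]
Choose $y$ so large that the bracket is positive. The denominator of $T_n(w,H_y)$ is at most $K_y\sqrt n$, and the claim follows.
\end{proof}

\subsection{A test for the Markov property}
Fix $\alpha\in(0,1)$. Enumerate the statistics $T_n(w,H_y)$, for all windows $w$ and $y\in\mathbb N$, as $T_n^{(1)},T_n^{(2)},\dots$. Define $z_k$ by $\PP(|Z|>z_k)=\alpha2^{-k}$. By Theorem \ref{clt}(i), for each fixed $m\ge2$,
\begin{equation}\label{kn}
\sum_{k\le m}\Big(\sup_{X\in\mathcal M(m,2-1/m)}\PP(|T_n^{(k)}|>z_k)-\alpha2^{-k}\Big)^+\to0 .
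\end{equation}
Hence there is a sequence $m_n\to\infty$ for which \eqref{kn} holds with $m=m_n$. It depends on nothing but $\alpha$ and the enumeration. We reject the null hypothesis on the event
\[
\mathcal R_n=\Big\{\sup_tD_n(t)>1/\log\ell\Big\}\cup\bigcup_{k\le m_n}\{|T_n^{(k)}|>z_k\}.
\]

\begin{theorem}\label{main}
The following statements hold for all $A\ge2$ and $1<r<2$.
\begin{itemize}
\item[(i)] $\limsup_n\sup_{X\in\mathcal M}\PP(\mathcal R_n)\le\alpha$. Moreover, $\limsup_n\PP(\mathcal R_n)\le\alpha$ for each $X\in\mathcal A_0$.
\item[(ii)] For each $X\in\mathcal S$ we have $\PP(\mathcal R_n^c\cap\{c\text{ is not a function of }X\})\to0$.
\item[(iii)] If $\rho_n\sqrt n\to\infty$ and $\rho_n\le\ell^{-2}$, then $\sup_{X\in\mathcal A_{\rho_n}}\PP(\mathcal R_n^c\cap E_m)\to0$ for every $m$.
\item[(iv)] If $\rho_n\sqrt n$ is bounded, no sequence of tests satisfies both (i) and the conclusion of (iii).
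\end{itemize}
\end{theorem}

\begin{remark}
The sequence $m_n$ is not explicit. It is only needed to obtain power in all directions at once. For a prescribed finite family of windows and kernels, Theorem \ref{clt} supplies explicit critical values.
\end{remark}

\begin{remark}
In (iii) one cannot allow an arbitrary change of the infinite variation jumps. Jacod and Rei\ss{} \cite[proof of Theorem 3.1]{JR} construct two sequences of L\'evy processes in $\mathcal S(A,r)$, for some $A$, whose volatilities differ by $(n\log n)^{r/2-1}\gg n^{-1/2}$, while the laws of their increments over time $1/n$ are at total variation distance $o(1/n)$. A switch from one to the other at the observation time closest to $1/2$ cannot be detected.
\end{remark}

\begin{proof}
(i) For $X\in\mathcal A_0$ the event $\Omega_0$ has probability one. By Theorem \ref{lln}, the probability of $\{\sup_tD_n(t)>1/\log\ell\}$ therefore tends to $0$ uniformly. Since $\mathcal M(A,r)\subset\mathcal M(m_n,2-1/m_n)$ for large $n$, the first claim follows from \eqref{kn}.

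Now fix $X\in\mathcal A_0$, and let $\PP_0$ be the equivalent measure from the proof of Theorem \ref{clt}(ii). By that theorem, for fixed $m$ the indices $k\le m$ contribute at most $\alpha+o(1)$ to $\PP(\mathcal R_n)$. By \eqref{kn}, the indices $m<k\le m_n$ lead to a rejection with $\PP_0$-probability at most $\alpha2^{-m}+o(1)$. Let $m\to\infty$ and use $\PP\ll\PP_0$.

(ii) Off $\Omega_0$ we have $D(t)>0$ for some rational $t$, so Theorem \ref{lln} applies.

(iii) This follows from Theorem \ref{power}.

(iv) Take $V=\one_{(1/2,\infty)}$ and $X^n=\int(1+\rho_nV_s)^{1/2}dW_s$. The observations of $X^n$ and of $W\in\mathcal M$ have independent Gaussian increments, and the Kullback--Leibler divergence between their laws is at most $Kn\rho_n^2$ in both directions. A test that satisfies (i) therefore accepts under $X^n$ with probability at least $c-o(1)$, for some $c>0$.

Almost surely, the Brownian local times over $[0,1/2]$ and over $[1/2,1]$ are both positive near $W_{1/2}$, so $V$ is not a function of $W$. The process $X^n$ is distributed as $W$ run with a deterministic clock that tends to the identity. Remark \ref{exhaust} and the joint continuity of the local time give $\lim_m\liminf_n\PP(E_m)=1$. Hence the conclusion of (iii) fails for large $m$.
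\end{proof}

\section{The pure jump case}\label{pure}
The proofs above use the Brownian part to erase the fine digits of the current state. Without it, these digits can store a hidden variable. We adapt this idea from \cite{SP}.

Let $\mathcal M^0$ be the class of time-homogeneous Markov It\^o semimartingales whose characteristics are Borel functions of the state and satisfy \eqref{bounds}, except that $c\equiv0$. Let $\Lambda_0$ be a symmetric, absolutely continuous measure on $[-1/2,1/2]$ with infinite mass and $\int|z|^r\Lambda_0(dz)\le A/3$. Let $v:[0,\infty)\to[1,2]$ be continuous. We consider the process $X$ with independent increments and characteristics $b=c=0$, $F_t=v(t)\Lambda_0$, started at $0$. It is a L\'evy process whose speed may vary by a factor of two.

\begin{theorem}\label{imposs}
For every $n$ and every Borel function $\varphi:\R^{n+1}\to[0,1]$,
\[
\E\varphi(X_0,X_{1/n},\dots,X_1)\le\sup_{X'\in\mathcal M^0}\E\varphi(X'_0,X'_{1/n},\dots,X'_1).
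\]
\end{theorem}

\begin{proof}
Fix $n$. We approximate the law of the observations of $X$ in total variation by mixtures over $\mathcal M^0$. This is done in three steps.

First delete the jumps smaller than $\delta$. For small $\delta_0$, with high probability each observation interval contains a jump larger than $\delta_0$. On this event the contribution of those jumps has a density on $\R^n$, and it is independent of the smaller jumps. The deleted part tends to $0$ in probability as $\delta\to0$. By the continuity of translations in $L^1$, the law of the observations therefore changes by $o(1)$ in total variation. Fix a small $\delta$.

Next let $\Pi$ be an independent Poisson process of rate $a$, and replace the speed $v(t)$ by $v(\Pi_t/a)$. Call the resulting process $Y$. By thinning, this changes the law by at most a constant times $\Lambda_0(|z|\ge\delta)\,\E\int_0^1|v(t)-v(\Pi_t/a)|dt$, which tends to $0$ as $a\to\infty$. Fix a large $a$.

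Finally, let $m\in\mathbb N$. Let $Y^m$ be the integer-valued process that jumps by the integer nearest to $mz$ whenever $Y$ jumps by $z$. Let $U_0=0$, and let $U_k$, $k\in\mathbb Z\setminus\{0\}$, be independent uniform variables on $[0,1]$. With $\{\cdot\}$ denoting the fractional part, put
\[
X'_t=\frac1m\Big(Y_t^m+\big\{U_{Y_t^m}+\sqrt2\,\Pi_t\big\}\Big).
\]
Given $(U_k)$, the value $X'_t$ determines the pair $(Y^m_t,\Pi_t)$, which is a time-homogeneous Markov process. Each jump of $X'$ is within $2/m$ of a jump of $Y$, or it comes from $\Pi$ and has size at most $1/m$. By the symmetry of $\Lambda_0$, the conditional law of $X'$ given $(U_k)$ belongs to $\mathcal M^0$ for large $m$.

It remains to average over $(U_k)$. Let $\Omega'$ be the event that $Y$ jumps in each observation interval. Its probability is close to $1$ for small $\delta$. On $\Omega'$ the integers $Y^m_{i/n}$, $0\le i\le n$, are distinct with probability tending to $1$ as $m\to\infty$. When they are distinct, the fractional parts at the times $1/n,\dots,1$ are conditionally independent and uniform given $(Y,\Pi)$.

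Now condition on the jump times and on all jump sizes except one in each interval. Apart from an event of vanishing probability, the density of $(X'_{i/n})_{1\le i\le n}$ is then obtained from that of $(Y_{i/n})_{1\le i\le n}$ by averaging over sets of diameter $O(1/m)$ and shifting by $O(1/m)$. It converges to the latter density in $L^1$ as $m\to\infty$. This completes the approximation.
\end{proof}

\section{Appendix}\label{app}
\subsection{Continuity of the local time}
\textit{Proof of Lemma \ref{loc}.} Let $\psi$ be a bounded Lipschitz function that is a difference of convex functions. For the two functions used below, the Meyer--It\^o formula \cite[section IV.7]{Pro} gives
\begin{equation}\label{meyer}
\frac12\int L_t^x\,\psi''(dx)=\psi(X_t)-\psi(X_0)-N_t-\int_0^t\mathcal B_s\psi(X_s)\,ds ,
\end{equation}
where $N$ is a square integrable martingale.

First take $\psi(v)=|v-x|-(1+(v-x)^2)^{1/2}$. Then $\psi''(dv)\ge2\delta_x(dv)-dv$ and $\mathcal B_s\psi\ge-K$. Hence $\E[L_1^x-L_S^x|\F_S]\le K$ for all stopping times $S\le1$. By \eqref{occ}, $\E[\int_S^1\phi(X_s)ds|\F_S]\le K\|\phi\|_1$ for $\phi\ge0$. A continuous adapted increasing process $C$ with $C_0=0$ and $\E[C_1-C_S|\F_S]\le a$ for all $S$ satisfies $\E C_1^k\le k!\,a^k$. Therefore
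\begin{equation}\label{kry}
\|L_1^x\|_p\le K_p,\qquad\Big\|\int_0^1\phi(X_s)\,ds\Big\|_p\le K_p\|\phi\|_1 .
\end{equation}

Now let $x<y$, $e=y-x\le1$ and $\psi(v)=|v-x|-|v-y|$. The left-hand side of \eqref{meyer} is $L_t^x-L_t^y$, and $|\psi|\le e$. Put $d(v)=\min(|v-x|,|v-y|)$. The quantity $\psi(v+z)-\psi(v)-z\psi'(v)$ vanishes for $|z|<d(v)$. It is always bounded by $4|z|$, and it is bounded by $2e$ if $v\notin[x,y]$. Thus
\[
|\mathcal B_s\psi|\le K\big(e+\one_{[x,y]}+\min(d^{1-r},ed^{-r})\big).
\]
Similarly, $d\langle N\rangle_s/ds$ is at most $K(e^2+\min(1,e^2/d^2))$, evaluated at $X_s$, and the jumps of $N$ are at most $2e$. We have
\[
\int\min(d^{1-r},ed^{-r})\,dv\le Ke^{2-r},\qquad\int\min(1,e^2/d^2)\,dv\le Ke .
\]
The second estimate of the lemma now follows from \eqref{kry} and the Burkholder--Rosenthal inequality. Kolmogorov's criterion, applied with values in $C[0,1]$, gives the continuous version. \qed

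\subsection{Estimates for transition laws}
Let $P_t^0$ be the semigroup of the diffusion with generator $\frac12f\partial^2$. In the coordinate $z=\int_0^xf(y)^{-1}dy$ this generator has the divergence form $\frac12\partial_z(f^{-1}\partial_z)$. Hence
\[
P^0_t\phi(x)=\int q_t(x,y)\phi(y)f(y)^{-1}dy
\]
with a symmetric kernel $q_t$. We use two known facts on uniformly elliptic operators in divergence form with measurable coefficients. The heat kernel has Gaussian upper and lower bounds (Aronson \cite{Aro}), and $t\,\partial_tq_t$ satisfies a Gaussian upper bound of the same form (Davies \cite{Dav}). Since $\partial_x^2q_t=2f(x)^{-1}\partial_tq_t$, interpolation yields, for $k=0,1,2$,
\begin{equation}\label{heat}
q_t(x,y)\ge K^{-1}t^{-1/2}e^{-K(x-y)^2/t},\qquad|\partial_x^kq_t(x,y)|\le Kt^{-(k+1)/2}e^{-(x-y)^2/(Kt)} .
\end{equation}
The constants depend on $A$ only. By symmetry the same bounds hold for the derivatives in $y$.

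Let $X\in\mathcal A_\rho$, let $S$ be a bounded stopping time, and put $Q_t\phi=\E[\phi(X_{S+t})|\F_S]$. Let $\delta>0$ and let $\phi$ be bounded and Borel. It\^o's formula applies to $(s,x)\mapsto P^0_{t-s+\delta}\phi(x)$. Indeed, one can mollify in $x$ and pass to the limit, because the second derivative is bounded and the occupation measure of $X$ is absolutely continuous. With $\mathcal D_s=\mathcal B_s+\frac12\rho V_sf\partial^2$ we obtain
\begin{equation}\label{duh}
Q_tP_\delta^0\phi=P^0_{t+\delta}\phi(X_S)+\int_0^t\E\big[\mathcal D_{S+s}P^0_{t-s+\delta}\phi(X_{S+s})\,\big|\F_S\big]ds .
\end{equation}
We claim that, for $t\le1$,
\begin{equation}\label{env}
|\mathcal D_sP_t^0\phi|\le K\big(k_t*|\phi|+\|P_t^0\phi\|_\infty\big),\qquad k_t(z)=\frac{1+\rho t^{r/2-1}}{\sqrt t\,(\sqrt t+|z|)^{r}} .
\end{equation}
Here $\|k_t\|_1\le K(t^{-r/2}+\rho/t)$, and the terms with $\rho$ are absent if $V\equiv0$.

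To see \eqref{env}, put $\psi=q_t(\cdot,y)$ and $d=\sqrt t+|x-y|$. Then
\[
|z|^{-r}|\psi(x+z)-\psi(x)-z\psi'(x)|\le Kt^{-1/2}d^{-r}.
\]
For $|z|\le d/2$ this follows from \eqref{heat} with $k=2$, and for $|z|>d/2$ from \eqref{heat} with $k=0,1$. In addition, $|\psi'(x)|\le Kt^{-1/2}d^{-r}$ and $|\psi''(x)|\le Kt^{(r-3)/2}d^{-r}$. The jumps larger than $1$ account for the last term in \eqref{env}.

The estimates below are first obtained almost surely for each deterministic $\phi$. By taking a countable determining family, they hold for a regular conditional law given $\F_S$. They therefore extend to $\F_S$-measurable random functions $\phi$.

\medskip\noindent\textit{Proof of Lemma \ref{trans}.} Let $\mathcal B$ be defined like $\mathcal B_t$, but with $b(x)$ and $F(x,dz)$ as coefficients. Take $b(x)=0$ if $X\notin\mathcal M$. By \eqref{env}, $R_t=\mathcal BP_t^0$ is a deterministic signed kernel with total variation at most $Kt^{-r/2}$, and $R_t1=0$. Define $P_t$ as the solution of
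\begin{equation}\label{series}
P_t=P_t^0+\int_0^tP_sR_{t-s}\,ds .
\end{equation}
Consider the norm
\[
\sup_{t\le t_0}\ \sup_{x\ne x'}\Big(\|P_t(x,\cdot)\|_{TV}+\sqrt t\,\frac{\|P_t(x,\cdot)-P_t(x',\cdot)\|_{TV}}{|x-x'|}\Big).
\]
It is at most $K$ for $P^0$, by \eqref{heat}. The integral operator in \eqref{series} has norm at most $Kt_0^{1-r/2}$. For small $t_0$, Picard iteration therefore gives a solution. It has total mass $1$ and satisfies (b). Property (c) follows from \eqref{series} and \eqref{heat}.

For (a), let $\delta\to0$ in \eqref{duh}, for bounded continuous $\phi$. The resulting identity between finite signed measures extends to bounded Borel $\phi$. At the point $x=X_s$ we have
\[
\mathcal B_s\psi(x)-\mathcal B\psi(x)=\beta_s\psi'(x)+\rho V'_s\mathcal B\psi(x)+\int\big(\psi(x+z)-\psi(x)\big)F'_s(dz)
\]
with $|\beta_s|\le K$. The first two terms are absent if $X\in\mathcal M$. For $\psi=P_t^0\phi$ and $\|\phi\|_\infty\le1$, the three terms are bounded by $Kt^{-1/2}$, $K\rho t^{-r/2}$ and $Kt^{-(r-1)/2}$. Hence
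\[
\Big|Q_t\phi-P_t^0\phi(X_S)-\int_0^tQ_sR_{t-s}\phi\,ds\Big|\le e(t)\|\phi\|_\infty ,
\]
where $e(t)$ is the bound asserted in (a). Let $d(t)$ be the smallest constant such that $|Q_s\phi-P_s\phi(X_S)|\le d(t)\|\phi\|_\infty$ almost surely, for all $s\le t$ and all $\phi$. It is finite. Subtracting \eqref{series} gives $d(t)\le e(t)+Kt_0^{1-r/2}d(t)$, and (a) follows for small $t_0$. \qed

\subsection{Proofs of the results on cells}
Throughout this section $X\in\mathcal A_\rho$ with $\rho\le\ell^{-2}$. We put
\[
\theta=\varepsilon+\rho\ell,\qquad\delta=n^{-4},\qquad Q=Q_{1/n},
\]
and note that $\theta\to0$. Both lemmas rest on the estimate
\begin{equation}\label{key}
\big|QP_\delta^0\phi-P^0_{1/n+\delta}\phi(X_S)\big|\le K\theta\min\big(\|\phi\|_\infty,\sqrt n\,\|\phi\|_1\big).
\end{equation}

The bound with $\|\phi\|_\infty$ follows from \eqref{duh} and \eqref{env}, because $\int_0^{1/n}\|k_{s+\delta}\|_1ds\le K\theta$. For the other bound, let $C$ be the smallest constant such that $|Q_tP_\delta^0\phi|\le Ct^{-1/2}\|\phi\|_1$ almost surely, for all $t\le1/n$ and all $\phi$. It is finite by \eqref{heat}.

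The function $\psi=k_{s+\delta}*|\phi|$ changes by a factor of at most $2^r$ over a distance $\sqrt\delta$. Hence $\psi\le KP_\delta^0\psi$ by the lower bound in \eqref{heat}. For $t\le1/n$ the integral in \eqref{duh} is therefore at most
\[
K\|\phi\|_1\int_0^t\Big(Cs^{-1/2}\|k_{t-s+\delta}\|_1+(t-s)^{-1/2}\Big)ds\le K(C+1)\theta\,t^{-1/2}\|\phi\|_1 ,
\]
as one sees by splitting the integral at $t/2$. It follows that $C\le K+K(C+1)\theta$, so $C\le K$ for large $n$. This proves \eqref{key}.

\medskip\noindent\textit{Proof of Lemma \ref{cell}.} The bound $|\chi_i|\le h\sqrt n=\ell^2/\sqrt n$ is clear. Put $\phi=\chi_i/(h\sqrt n)$ and $S=(i-2)/n$. We show that $|Q\phi|\le K\theta$.

On each cell, $\phi/f$ has integral zero. We may therefore subtract from $q_{1/n+\delta}(x,\cdot)$ its value at the left endpoint of the cell. This gives
\[
|P^0_{1/n+\delta}\phi(x)|\le Ah\int|\partial_yq_{1/n+\delta}(x,y)|\,dy\le Kh\sqrt n\le K\theta .
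\]
By \eqref{key}, $|QP_\delta^0\phi|\le K\theta$.

Let $\mathcal N$ be the set of points within $n^{-3/2}$ of the boundary of a cell. Since $\phi$ is Lipschitz with constant $1/h$ on each cell, \eqref{heat} gives $|\phi-P_\delta^0\phi|\le K(n^{-1}+\one_{\mathcal N})$. Moreover $\one_{\mathcal N}\le KP_\delta^0\one_{\mathcal N}$. Thus \eqref{key} and \eqref{heat} yield
\[
Q\one_{\mathcal N}\le K(n^{-3/2}/h+\theta)\le K\theta ,
\]
and so $|Q\phi|\le K\theta$.

We have shown that $|\E_{i-2}\chi_i(X_{(i-1)/n})|\le K\theta\ell^2/\sqrt n$. The centered variables are martingale differences, and their sum has $L^2$-norm at most $K\ell^2$. As $\theta\sqrt n\ge1$, the lemma follows. \qed

\medskip\noindent\textit{Proof of Lemma \ref{fill}.} Let $B$ be a cell and $B'$ its middle third. By \eqref{heat} we have $P_\delta^0\one_{B'}\le\one_B+Ke^{-h^2/(K\delta)}$. Apply \eqref{key} to $\one_{B'}$ and use the lower bound in \eqref{heat}. For each fixed $R$ and large $n$ this gives
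\begin{equation}\label{hit}
Q\one_B\ge h\sqrt n/K_R\qquad\text{if }\operatorname{dist}(X_S,B)\le R/\sqrt n .
\end{equation}

Fix $B\subset J$ and a closed interval $B^+$ of length $n^{-1/2}$ with $B\subset B^+\subset J$. Let $S_1$ be the first time in $I$ at which $X\in B^+$, and let $S_{k+1}$ be the first such time from $S_k+4/n$ on. By \eqref{occ}, on $\Lambda(w)$ the process spends at least the time $K_0u/(A\sqrt n)$ in $B^+$ during $I$. Hence, for large $n$ and on $\Lambda(w)$,
\[
S_k+4/n\in I\qquad\text{for all }k\le k_n:=\lfloor K_0u\sqrt n/(5A)\rfloor .
\]

Let $j/n$ be the first observation time from $S_k$ on. By \eqref{tail} there is $R=R(A,r)$ such that, given $\F_{S_k}$, the point $X_{j/n}$ is within $R/\sqrt n$ of $B$ with probability at least $1/2$. By \eqref{hit}, $X_{(j+1)/n}\in B$ with conditional probability at least $h\sqrt n/K_1$, where $K_1=K_1(A,r)$. Call this a success, and count trials with $S_k=\infty$ as successes too. The outcome of trial $k$ is known at time $S_{k+1}$. The number of successes among the first $k_n$ trials thus stochastically dominates a binomial variable with parameters $k_n$ and $h\sqrt n/K_1$.

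For $K_0=15AK_1$ and large $n$, this binomial variable has mean at least $2\kappa$. By Chernoff's bound it falls below $\kappa$ with probability at most $e^{-\kappa/4}$. On $\Lambda(w)$ each success produces a different visit $j+2$ to $B$ during $I$. The same argument applies to $I'$. There are at most $Kn$ cells in $J$, and $\kappa\ge u(\log n)^2$, so a union bound completes the proof. \qed

\end{document}
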